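\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
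\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title[Torus orbits, algebraic matroids, and Graham-positivity]{Torus-orbit closures, algebraic matroids, and Graham-positivity in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the structure sheaf of every torus-orbit closure in a Grassmannian, over a field of any characteristic, expands Graham-positively into Schubert structure sheaves in equivariant $K$-theory. More precisely, the coefficient of each monomial in each Schubert coefficient is, up to the predicted sign, the number of solutions of an explicit system of equations. The proof uses no Kodaira-type vanishing theorem. As an application, the sign rule conjectured by Berget and Fink for the equivariant $K$-class of a matroid holds for all matroids representable over some field, and more generally for all algebraic matroids and their duals.
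\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of arbitrary characteristic, and write $T\subset B\subset \GL_n$ for the diagonal torus and the upper triangular Borel subgroup. We prove that every $T$-orbit closure in the Grassmannian $\Gr(r;n)$ is Graham-positive in equivariant $K$-theory, by showing that its coefficients answer an enumerative problem. As a consequence we obtain the sign rule conjectured by Berget and Fink \cite{BF22} for every algebraic matroid.

The heart of the proof is a dimension estimate (Theorem~\ref{thm:key}) for a single bilinear equation. It replaces the Kawamata--Viehweg vanishing theorem, which is unavailable in positive characteristic. We do not settle the conjecture for all matroids, and our counts are geometric rather than combinatorial; see Questions~\ref{q:all} and~\ref{q:rule}.

\subsection{Graham positivity in $K$-theory}
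For a partition $\lambda\subset r\times(n-r)$ let $X^\lambda\subset\Gr(r;n)$ be the $B$-stable Schubert variety of dimension $|\lambda|$. The classes $[\cO_{X^\lambda}]$ form a basis of $K_T(\Gr(r;n))$ over $K_T(pt)=\mathbb{Z}[T_1^{\pm1},\ldots,T_n^{\pm1}]$. Set $z_i\coloneqq T_{i+1}/T_i-1$. We say that a class $\sum_\lambda f_\lambda[\cO_{X^\lambda}]$ is \emph{Graham-positive in dimension $d$} if
\[
(-1)^{|\lambda|-d}f_\lambda\in\mathbb{N}[z_1,\ldots,z_{n-1}]\quad\text{for every }\lambda .
\]
For the structure sheaf of a $d$-dimensional $T$-invariant variety, the terms of lowest order recover Graham's positivity in equivariant homology \cite{Gra01}, and setting $z=0$ gives Brion's alternation of signs \cite{Bri02}.

For $L\in\Gr(r;n)$ write $X_L\coloneqq\overline{T\cdot L}$. The class $[\cO_{X_L}]$ depends only on the matroid $M$ of $L$, and Speyer extended it to a class $y(M)$ defined for every matroid \cite{Spe09,FS12}. Let $d(M)$ be the dimension of the base polytope $P(M)$, which equals $\dim X_L$ when $L$ represents $M$. The following is known.
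\begin{enumerate}
\item Over $\mathbb{C}$, Anderson--Griffeth--Miller \cite{AGM11} proved Graham-positivity in $K$-theory for all $T$-invariant subvarieties with rational singularities, using Kawamata--Viehweg vanishing. Berget and Fink \cite[\S9]{BF22} deduced that $y(M)$ is Graham-positive in dimension $d(M)$ when $M$ is representable over $\mathbb{C}$. They conjectured this, and a strengthening of it, for all matroids.
\item The nonequivariant coefficients with $|\lambda|=d(M)$ are nonnegative for every matroid, by a theorem of Larson--Stapledon \cite{LS26} that Li extended to flag matroids \cite{Li26}. For lattice path matroids on permuted ground sets, Spink--Tewari \cite{ST26} gave a combinatorially Graham-positive expansion in equivariant homology. These results concern only the leading term of $y(M)$.
\item Beyond the leading term, work has centered on Speyer's $g$-polynomial, a one-variable invariant extracted from $y(M)$. Speyer proved its positivity in characteristic zero \cite{Spe09}. Its top coefficient was treated for all matroids in \cite{BF24,EFL25}, and Wang \cite{Wan26} recently treated all coefficients, first for matroids representable in positive characteristic and then in general.
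\end{enumerate}
To our knowledge, the sign rule for the full Schubert expansion was open for orbit closures in positive characteristic, even after setting $z=0$.

\subsection{Graham positivity for torus-orbit closures}
Write
\[
[\cO_{X_L}]=\sum_\lambda f^L_\lambda\,[\cO_{X^\lambda}],\qquad d\coloneqq\dim X_L .
\]

\begin{maintheorem}\label{thm:A}
For every $L\in\Gr(r;n)$, in every characteristic, $[\cO_{X_L}]$ is Graham-positive in dimension $d$.
\end{maintheorem}

The next theorem says what the coefficients count. Vectors in $k^n$ are multiplied coordinatewise, and $L^\perp$ is taken with respect to the dot product. Given $\lambda$, put
\[
m_j\coloneqq\lambda_j+r-j\quad(1\le j\le r),\qquad I_\lambda\coloneqq\{m_1+1,\ldots,m_r+1\},
\]
and let $\mu_1\le\cdots\le\mu_b$ be the column lengths of $\lambda$, so that $b=\lambda_1$.

Given $J\in\mathbb{N}^{n-1}$, put $\PP_J\coloneqq\PP^{J_1}\times\cdots\times\PP^{J_{n-1}}$. For $1\le e\le n$ let $\cL_e$ be the line bundle $\cO(0,\ldots,0,1,\ldots,1)$ with ones in positions $e,\ldots,n-1$, and set
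\[
\cV\coloneqq\bigoplus_{e=1}^n\cL_e,\qquad
\cE\coloneqq\bigoplus_{e\in I_\lambda}\cL_e\ \oplus\ \bigoplus_{i=1}^{n-1}\cL_{i+1}^{\oplus J_i}.
\]
Each fiber $\cV_p$ is identified with $k^n$ up to the action of $T$, so $T\cdot L$ is a well-defined set of subspaces of $\cV_p$. The \emph{parameters} of our problem are
\begin{itemize}
\item vectors $a_0,\ldots,a_b\in L^\perp$;
\item an upper unitriangular automorphism $\gamma$ of $\cV$, which determines the flag of subbundles $G^m\coloneqq\gamma(\cL_{m+1}\oplus\cdots\oplus\cL_n)$;
\item a bundle map $\ell\colon\cV^{\oplus(b+1)}\to\cE$ and a section $s$ of $\cE$.
\end{itemize}
The unknowns are a point $p\in\PP_J$, a subspace $S\in T\cdot L$ of $\cV_p$, a complete flag $K_1\subset\cdots\subset K_r=S$, and vectors $x_0\in S$ and $x_i\in K_{\mu_i}$ for $1\le i\le b$. The equations are
\begin{equation}\label{eq:system}
K_j\subset G^{m_j}_p\ \ (1\le j\le r),\qquad \sum_{i=0}^b a_ix_i=0,\qquad \ell(x_0,\ldots,x_b)=s(p).
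\end{equation}
When $J=0$ there is no $p$, the flag $G^\bullet$ is a general flag in $k^n$, and the last condition consists of $r$ general affine-linear equations.

\begin{maintheorem}\label{thm:B}
For general parameters the system \eqref{eq:system} has finitely many solutions. Their number, counted with multiplicity, is the coefficient of $z^J$ in $(-1)^{|\lambda|-d}f^L_\lambda$.
\end{maintheorem}

\subsection{Applications}
Call a matroid $M$ \emph{locally representable} if $P(M)$ has a subdivision into matroid polytopes such that the matroid of each maximal cell is representable over some field. The field may vary from cell to cell.

\begin{maintheorem}\label{thm:C}
If $M$ is locally representable, then $y(M)$ is Graham-positive in dimension $d(M)$. In particular this holds for
\begin{enumerate}
\item every matroid representable over some field,
\item every algebraic matroid, and
\item the dual of every algebraic matroid.
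\end{enumerate}
\end{maintheorem}

Already the first case does not reduce to characteristic zero by regular subdivisions. For instance, a finite projective geometry of rank at least three is not representable over $\mathbb{C}$, and its polytope has no nontrivial regular matroid subdivision \cite{DW92}.

\begin{rem}
Several ingredients come from earlier work. The spaces $\PP_J$ are the mixing spaces of \cite{AGM11}. The substitution in Section~\ref{sec:chern} is a form of the exceptional isomorphism of Berget--Eur--Spink--Tseng \cite{BEST23}, and its effect on Schubert classes is a geometric form of Lenart's Schur expansion of Grothendieck polynomials \cite{Len00}. Coordinatewise products of linear spaces underlie the conormal fan of \cite{ADH23} and the diagonal Dilworth truncation of \cite{BF24}, where set partitions also govern the dimension. What is new here is the system \eqref{eq:system} and the proof that it has neither excess solutions nor solutions at infinity.
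\end{rem}

\section{Preliminaries}

For $A\subset[n]$ we write $k^A$ for the coordinate subspace, $1_A$ for the indicator vector, and $v|_A$ for the projection of $v$ to $k^A$. The dot product satisfies $\langle uv,w\rangle=\langle v,uw\rangle$. Inside $k^A$ we have $(L\cap k^A)^\perp=L^\perp|_A$.

\subsection{Schubert varieties and equivariant $K$-theory}
The character $T_e$ is the weight of the $e$-th coordinate line. Restriction to fixed points identifies the rings $K_T(\Gr(r;n))$ over all fields, compatibly with the classes defined below.

Let $F^m\coloneqq k^{\{m+1,\ldots,n\}}$. The variety $X^\lambda$ is the closure of $B\cdot k^{I_\lambda}$, and the opposite Schubert variety is
\[
X_\lambda=\{S\mid\dim(S\cap F^{m_j})\ge j\text{ for all }j\}.
\]
Under the Euler characteristic pairing, the basis dual to $\{[\cO_{X^\lambda}]\}$ consists of the ideal sheaves of the boundaries $\partial X_\lambda\subset X_\lambda$ \cite{Bri02,GK08}. The boundary is cut out by the Pl\"ucker coordinate indexed by $I_\lambda$. Hence, with $\cS$ the tautological subbundle,
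\begin{equation}\label{eq:dual}
f^L_\lambda=\Big(\prod_{e\in I_\lambda}T_e^{-1}\Big)\,\chi^T\big([\cO_{X_L}]\cdot[\cO_{X_\lambda}]\cdot[\det\cS]\big).
\end{equation}

The class $[\cO_{X_\lambda}]$ is the pushforward of the structure sheaf of the Kempf--Laksov resolution \cite{KL74}
\[
Y_\lambda\coloneqq\{K_1\subset\cdots\subset K_r\mid\dim K_j=j,\ K_j\subset F^{m_j}\},\qquad K_\bullet\mapsto K_r .
\]
This is a tower of projective bundles. If $\cK_j$ are its tautological bundles, then its tangent bundle is filtered by the bundles $\Hom(\cK_j/\cK_{j-1},F^{m_j}/\cK_j)$, of ranks $n-r-\lambda_j$.

\subsection{Torus-orbit closures}\label{sec:orbits}
The following standard facts hold over any field; see \cite{Whi77,FS12,BEST23}. The variety $X_L$ is the normal toric variety of $P(M)$. Let $\Pi$ be the product of the permutahedral varieties of the connected components of $M$. The map $t\mapsto tL$ extends to a birational toric morphism $\Pi\to X_L$, which pushes $[\cO_\Pi]$ forward to $[\cO_{X_L}]$. We also write $\cS$ for the pullback of the tautological bundle to $\Pi$.

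A fixed point of $\Pi$ is a linear order on each component of $M$. Its tangent weights are $T_j/T_i$, where $j$ immediately follows $i$. The subspaces
\[
t\cdot\Big\{v\in k^n\ \Big|\ \sum_{e\in A}v_e=0\text{ for every component $A$ of }M\Big\}
\]
extend to a subbundle $\cH\subset k^n$ of rank $d$ on $\Pi$. Its weights at a fixed point are the $T_i$ for which $i$ is not last in its component. For $a\in L^\perp$, multiplication by $a$ maps $\cS$ into $\cH$, since it does so over the dense orbit.

Every point of $X_L$ has the form $t\cdot(L_1\oplus\cdots\oplus L_h)$, where $t\in T$, the sets $E_1,\ldots,E_h$ form an ordered partition of $[n]$, and
\begin{equation}\label{eq:face}
L_j=(L\cap k^{E_1\cup\cdots\cup E_j})|_{E_j}.
\end{equation}
After refining the partition we may assume that each $L_j$ has a connected matroid.

\subsection{Dimension counts}
Fix an algebraically closed field $\Omega\supset k$ of infinite transcendence degree. Subspaces defined over $k$ are tacitly extended to $\Omega$. For $\Omega$-points $\alpha,\beta$ of $k$-varieties, let $\td(\alpha)$ be the transcendence degree of $k(\alpha)$ over $k$, and let $\td(\alpha\mid\beta)$ be that of $k(\alpha,\beta)$ over $k(\beta)$. We define $\td(\alpha\mid k')$ similarly for an intermediate field $k'$. Then $\td(\alpha,\beta)=\td(\beta)+\td(\alpha\mid\beta)$. If $\alpha$ lies on a variety of dimension $D$ defined over $k(\beta)$, then $\td(\alpha\mid\beta)\le D$.

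\begin{lem}\label{lem:flags}
Let $v_1,\ldots,v_q$ be independent vectors in an $N$-dimensional space. The complete flags whose member of codimension $n_i$ contains $v_i$, for every $i$, form a closed set of dimension at most $\binom N2-\sum n_i$.
\end{lem}
\begin{proof}
The pairs consisting of a flag and an independent tuple satisfying these incidences form a variety of dimension at most $\binom N2+\sum(N-n_i)$. It maps equivariantly to the space of independent tuples, which is a single $\GL_N$-orbit of dimension $qN$.
\end{proof}

We also need a classical fact about pencils of linear maps.

\begin{lem}\label{lem:pencil}
If $\operatorname{rank}(\phi+\epsilon\phi')\le\operatorname{rank}\phi$ for infinitely many $\epsilon$, then $\phi'(\ker\phi)\subset\operatorname{im}\phi$.
\end{lem}
\begin{proof}
Let $\phi(v_1),\ldots,\phi(v_\rho)$ be a basis of $\operatorname{im}\phi$, and suppose $\phi(v)=0$ but $\phi'(v)\notin\operatorname{im}\phi$. For all but finitely many $\epsilon$, the vectors $(\phi+\epsilon\phi')(v_i)$ and $\phi'(v)$ are $\rho+1$ independent vectors in the image of $\phi+\epsilon\phi'$.
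\end{proof}

\section{A bilinear equation}

\subsection{A key estimate}
Let $E$ be a nonempty finite set, let $\Lambda\subset k^E$ be a subspace, and let $q\ge1$. Let $k'\subset\Omega$ be algebraically closed and of finite transcendence degree over $k$. Let $A_0,\ldots,A_{q-1}$ be cosets of $\Lambda^\perp$ defined over $k'$. We study
\[
N\coloneqq\Big\{(y,a)\in\Lambda^q\times\prod_jA_j\ \Big|\ \sum_ja_jy_j=0\Big\}.
\]
The ambient space has dimension $q|E|$. Nontrivial cosets are needed to treat the boundary of $X_L$.

\begin{defn}
A point $a_0\in A_0$ is \emph{general} if every polynomial over $k$ that vanishes at $a_0$ vanishes on $A_0$. For $(y,a)\in N$ set
\[
U\coloneqq\{u\in\Omega^E\mid uy_j\in\Lambda\ \text{for all }j\},\qquad
U'\coloneqq\{u\in\Omega^E\mid ua_j\in\Lambda^\perp\ \text{for all }j\},
\]
and $H\coloneqq U\cap U'$. We call $y$ \emph{indecomposable} if $1_A\notin U$ for every nonempty proper subset $A\subset E$. For a set partition $\pi$ of $E$ we put $\Lambda^\pi\coloneqq\bigoplus_{A\in\pi}(\Lambda\cap k^A)$.
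\end{defn}

Note that $1\in U$. The differential of $\sum a_jy_j$ has image $\sum_j(a_j\Lambda+y_j\Lambda^\perp)$, and the annihilator of this image is $H$. Thus $\dim H$ is upper semicontinuous on $N$, and
\begin{equation}\label{eq:tangent}
\dim_{(y,a)}N\le q|E|-|E|+\dim H .
\end{equation}

\begin{lem}\label{lem:algebra}
Let $W$ be an irreducible component of $N$, and let $(y,a)$ be a generic point of $W$ over $k'$.
\begin{enumerate}
\item For $u\in U$, $u'\in U'$ and $\epsilon\in\Omega$, the point $((1+\epsilon u)y,(1+\epsilon u')a)$ lies in $W$. In particular $(uy,a)\in W$.
\item If $a_0$ is general, then the non-unital algebra $\mathfrak a$ generated by $H$ is contained in $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $\epsilon$ varies, these points form an irreducible subset of $N$ through $(y,a)$. The point $(y,a)$ lies on no component other than $W$. For the last claim, replace $u$ by $u-1$ and take $u'=0$ and $\epsilon=1$.

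(2) For all but finitely many $\epsilon$, the spaces $U$ and $U'$ attached to the point in (1) are $(1+\epsilon u)^{-1}U$ and $(1+\epsilon u')^{-1}U'$. Their intersection is isomorphic to the kernel of
\[
U\oplus U'\to\Omega^E,\qquad(v,v')\mapsto(1+\epsilon u')v-(1+\epsilon u)v'.
\]
By semicontinuity this kernel has dimension at least $\dim H$, which is its dimension at $\epsilon=0$. Lemma~\ref{lem:pencil} gives $(u'-u)\sigma\in U+U'$ for all $\sigma\in H$. So $U+U'$ is stable under multiplication by $H$. Since it contains $1$, it contains every product of elements of $H$. Hence $\mathfrak a\subset H\cdot(U+U')$.

For $\sigma\in H$, $u\in U$ and $u'\in U'$ we have
\[
\langle\sigma ua_0,y_j\rangle=\langle\sigma a_0,uy_j\rangle=0,\qquad
\langle\sigma u'a_0,y_j\rangle=\langle u'a_0,\sigma y_j\rangle=0,
\]
because in each case a vector of $\Lambda^\perp$ is paired with a vector of $\Lambda$. Thus every $y_j$ is orthogonal to $Q\coloneqq\mathfrak aa_0+\Lambda^\perp$.

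Like every subalgebra of $\Omega^E$, the algebra $\mathfrak a$ is spanned by indicator vectors of disjoint sets, so it is defined over $k$. Let $w\in\Lambda^\perp$, and consider the pencil
\[
\mathfrak a\to\Omega^E/\Lambda^\perp,\qquad\sigma\mapsto\sigma(a_0+\epsilon w).
\]
Since $a_0$ is general, its rank is largest at $\epsilon=0$. Its kernel at $\epsilon=0$ contains $H$, so Lemma~\ref{lem:pencil} gives $Hw\subset Q$. Therefore $Q$ is stable under $H$, hence under $\mathfrak a$, and so $\mathfrak a\Lambda^\perp\subset Q$. It follows that $y_j\perp\mathfrak a\Lambda^\perp$, which means $\mathfrak ay_j\subset\Lambda$.
\end{proof}

\begin{thm}\label{thm:key}
Let $(y,a)\in N$ with $a_0$ general. There is a set partition $\pi$ of $E$ such that every $y_j$ lies in $\Lambda^\pi$ and, for every $\theta\in\Omega^E$ that is constant on the blocks of $\pi$,
\[
\td(\theta y,a\mid k')\le q(\dim\Lambda^\pi+\dim\Lambda^\perp)-|E|+|\pi| .
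\]
The inequality is strict if $|\pi|=1$ and $A_0\ne\Lambda^\perp$.
\end{thm}
\begin{proof}
Let $W$ be a component of $N$ containing the given point. At a generic point of $W$ the vector $a_0$ is still general. If the given $y$ is indecomposable then so is the generic one, since this is an open condition. From now on $(y,a)$ denotes a generic point of $W$ over $k'$.

Choose $\pi$ with as many blocks as possible subject to $1_A\in U$ for all $A\in\pi$. Then $W\subset(\Lambda^\pi)^q\times\prod A_j$. By Lemma~\ref{lem:algebra}(1), applied to a generic vector $\theta$ constant on blocks, $W$ is stable under multiplying $y$ by any such vector. So it suffices to bound $\dim W$.

Suppose first that $|\pi|=1$, which means that $y$ is indecomposable. The algebra $\mathfrak a$ is spanned by indicator vectors and lies in $U$, so $H\subset\Omega\cdot1$. If $A_0\neq\Lambda^\perp$ then $1\notin U'$, and $H=0$. Both claims now follow from \eqref{eq:tangent}. In particular:
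\begin{quote}
$(*)$\quad Any point of $N$ with $y$ indecomposable and $a_0$ general has transcendence degree at most $q|E|-|E|+1$ over $k'$.
\end{quote}

Now let $\pi$ be arbitrary, and put $g\coloneqq\dim\Lambda-\dim\Lambda^\pi$. For $u\in U$ we have $(uy,a)\in W$, so $uy_j\in\Lambda^\pi$ for all $j$. Consequently the linear map $w\mapsto\sum w_jy_j$ has the same image on $(\Lambda^\perp)^q$ as on the larger space $((\Lambda^\pi)^\perp)^q$, because both images have annihilator $U$. Let $\bar a$ be a generic point, over $k'(y)$, of the affine space
\[
\Big\{w\in\prod_j\big(A_j+(\Lambda^\pi)^\perp\big)\ \Big|\ \sum_jw_jy_j=0\Big\}.
\]
This space contains $a$. Its dimension exceeds that of the fiber of $N$ over $y$ by exactly $qg$. Hence
\[
\dim W\le\td(y,\bar a\mid k')-qg .
\]

For $A\in\pi$, the point $(y|_A,\bar a|_A)$ satisfies the equation defining $N$ for the subspace $\Lambda\cap k^A$ and the cosets $A_j|_A$. The tuple $y|_A$ is indecomposable by the choice of $\pi$. The vector $\bar a_0|_A$ is general, because $\bar a_0$ specializes to $a_0$. Applying $(*)$ to each block gives
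\[
\td(y,\bar a\mid k')\le q|E|-|E|+|\pi|.
\]
Since $|E|-g=\dim\Lambda^\pi+\dim\Lambda^\perp$, the bound follows.
\end{proof}

\subsection{From subspaces to orbit closures}
We now let the subspace vary over all of $X_L$.

\begin{prop}\label{prop:orbit}
Let $1\le\nu\le n$, let $S$ be an $\Omega$-point of $X_L$, and let $x_0,\ldots,x_{q-1}\in S\cap\Omega^{[\nu]}$. Suppose $\sum a_ix_i=0$, where $a_0,\ldots,a_{q-1}\in L^\perp$ and $a_0$ is a generic point of $L^\perp$ over $k$. Then some subspace $S'\subset S\cap\Omega^{[\nu]}$ contains every $x_i$ and satisfies
\[
\td(S',x,a)\le q(\dim S'+n-r).
\]
The inequality is strict if $\nu=n$, $S'=S$ and $S\notin T\cdot L$.
\end{prop}
\begin{proof}
Write $S=t(L_1\oplus\cdots\oplus L_h)$ as in \eqref{eq:face}, with each $L_j$ connected, and put $y_i\coloneqq t^{-1}x_i$. Let $k_j$ be the algebraic closure of the field generated over $k$ by the coordinates of the $a_i$ indexed by $E_1\cup\cdots\cup E_{j-1}$. Since $a_i$ is orthogonal to $L\cap k^{E_1\cup\cdots\cup E_j}$, the coset $a_i|_{E_j}+L_j^\perp$ is defined over $k_j$.

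Put $D_j\coloneqq E_j\cap[\nu]$ and $\Lambda_j\coloneqq L_j\cap k^{D_j}$, so that $\Lambda_j^\perp=L_j^\perp|_{D_j}$. The vector $a_0|_{D_j}$ is a generic point of $L^\perp|_{D_j}$. This space contains $\Lambda_j^\perp$, so $a_0|_{D_j}$ is general in its coset of $\Lambda_j^\perp$. When $D_j\neq\varnothing$, apply Theorem~\ref{thm:key} to $(y|_{D_j},a|_{D_j})$ over $k_j$, obtaining a partition $\pi_j$ of $D_j$. Let $\pi\coloneqq\bigcup\pi_j$, a partition of $[\nu]$, and set
\[
R\coloneqq\bigoplus_j\Lambda_j^{\pi_j},\qquad S'\coloneqq tR .
\]

On $[\nu]$ write $t=t'\theta$, where $\theta$ is constant on the blocks of $\pi$ and $t'$ has a coordinate equal to $1$ in each block. Then $\td(t')\le\nu-|\pi|$, $S'=t'R$ and $x=t'\theta y$.

Once $a_i|_{D_j}$ is known, $a_i|_{E_j}$ lies in an affine space of dimension $\dim L_j^\perp-\dim\Lambda_j^\perp$ defined over $k_j(a_i|_{D_j})$. Therefore
\[
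\td\big(\theta y|_{D_j},a|_{E_j}\mid k_j\big)\le q\big(\dim\Lambda_j^{\pi_j}+\dim L_j^\perp\big)-|D_j|+|\pi_j| ,
\]
and this also holds when $D_j$ is empty. Summing over $j$ gives
\[
\td(\theta y,a)\le q(\dim R+n-r)-\nu+|\pi|.
\]
Adding $\td(t')$ proves the inequality.

Finally suppose $\nu=n$ and $S'=S$. Then $L_j^{\pi_j}=L_j$, so $|\pi_j|=1$ by connectedness. By Theorem~\ref{thm:key} the inequality is strict unless $a_0|_{E_j}\in L_j^\perp$ for all $j$. In that case $L^\perp\subset\bigoplus L_j^\perp$, because $a_0$ is generic. Hence $L=\bigoplus L_j$ and $S\in T\cdot L$.
\end{proof}

\section{A Chern class expansion}\label{sec:chern}

We now express each coefficient of $f^L_\lambda$ as an intersection number.

\subsection{A key identity}
On $\Pi\times Y_\lambda$ consider the $T$-equivariant bundles
\[
\cN\coloneqq\Hom(\cK_r,k^n/\cS),\qquad\cC\coloneqq\cK_r\oplus\cK_{\mu_1}\oplus\cdots\oplus\cK_{\mu_b}.
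\]
The rank of $\cC$ is $r+|\lambda|$. Let $v_e$ be the equivariant first Chern class of the character $T_e$, and define a ring homomorphism
\[
\psi\colon K_T(pt)\to\mathbb{Z}[[v_1,\ldots,v_n]],\qquad T_e\mapsto(1+v_e)^{-1}.
\]
Below, $c(\,\cdot\,)$ denotes the total Chern class, equivariant where appropriate.

\begin{prop}\label{prop:identity}
We have
\[
\psi\big((-1)^{|\lambda|-d}f^L_\lambda\big)=\prod_{e\in I_\lambda}(1+v_e)\int^T_{\Pi\times Y_\lambda}\ctop(\cN)\,\frac{c(\cH)}{c(\cC)} .
\]
\end{prop}
\begin{proof}
The Koszul class $\kappa\coloneqq\sum_i(-1)^i[\bigwedge^i\cN^\vee]$ is the pullback of the class of the diagonal in $\Gr(r;n)^2$. So \eqref{eq:dual} becomes
\[
f^L_\lambda=\Big(\prod_{e\in I_\lambda}T_e^{-1}\Big)\chi^T\big(\Pi\times Y_\lambda,\ \kappa\cdot[\det\cK_r]\big).
\]
We compare the localization formulas in $K$-theory and in Chow theory, one fixed point at a time. Every weight of $\cN$ and of the tangent space has the form $T_j/T_i$. Such a weight contributes $1-T_i/T_j$ in $K$-theory and $v_j-v_i$ in Chow theory, and
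\[
\psi(1-T_i/T_j)=-\frac{v_j-v_i}{1+v_i}.
\]
Thus $\psi$ sends the $K$-theoretic Euler classes of $\cN$, of the tangent space of $\Pi$, and of the tangent space of $Y_\lambda$ to their Chow-theoretic Euler classes multiplied, respectively, by
\[
\frac{(-1)^{r(n-r)}}{c(\cK_r)^{n-r}},\qquad\frac{(-1)^d}{c(\cH)},\qquad\frac{(-1)^{r(n-r)-|\lambda|}}{\prod_jc(\cK_j/\cK_{j-1})^{n-r-\lambda_j}} .
\]
It also sends $[\det\cK_r]$ to $1/c(\cK_r)$. Divide the first factor by the other two, and use $\prod_jc(\cK_j/\cK_{j-1})^{\lambda_j}=\prod_ic(\cK_{\mu_i})$.
\end{proof}

\subsection{Extracting a coefficient}
The scalars in $T$ act trivially on structure sheaves. So $f^L_\lambda$ is a Laurent polynomial in the $1+z_i$, which for now we regard as a power series in $z$.

Let $\mathcal X\to\PP_J$ be the bundle with fiber $\Pi\times Y_\lambda$ associated with the $T$-torsor given by $\cL_1,\ldots,\cL_n$. The bundles $\cS,\cH,\cK_j,\cC,\cN$ induce bundles on $\mathcal X$, which we denote by the same letters.

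\begin{cor}\label{cor:coefficient}
The coefficient of $z^J$ in $(-1)^{|\lambda|-d}f^L_\lambda$ is
\[
\int_{\mathcal X}\ctop(\cN)\,\frac{c(\cH\oplus\cE)}{c(\cC)} .
\]
\end{cor}
\begin{proof}
Let $h_1,\ldots,h_{n-1}$ be the hyperplane classes of $\PP_J$. Passing to $\PP_J$ substitutes $v_e=h_e+\cdots+h_{n-1}$, so $\psi(z_i)$ becomes $h_i/(1+v_{i+1})$. For $J'\in\mathbb{N}^{n-1}$ we have
\[
\int_{\PP_J}\psi(z^{J'})\prod_i(1+v_{i+1})^{J_i}=\int_{\PP_J}\prod_ih_i^{J'_i}(1+v_{i+1})^{J_i-J'_i}=\delta_{J,J'} .
\]
Indeed, $h_1$ occurs in no $v_{i+1}$, so the integral vanishes unless $J_1'=J_1$. In that case the factor involving $v_2$ disappears, and the same argument applies to $h_2$, and so on. Now multiply the identity of Proposition~\ref{prop:identity} by $\prod_i(1+v_{i+1})^{J_i}$ and integrate over $\PP_J$.
\end{proof}

\section{Geometry}

In this section $(a,\gamma,\ell,s)$ is a generic point over $k$ of the affine space of parameters, and all varieties are taken over $\Omega$.

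\subsection{Compactifying the system}
Using $\gamma$, we identify $\mathcal X$ with the space of triples $(p,\xi,K_\bullet)$. Here $\xi$ is a point of the copy of $\Pi$ over $p$, and $K_j\subset G^{m_j}_p$ for all $j$. The composite $\cK_r\to\cV\to\cV/\cS$ is a section of $\cN$. Let $Z\subset\mathcal X$ be its zero scheme, on which $\cK_r=\cS$.

Given $p\in\PP_J$, we trivialize the $\cL_e$ near $p$ using a nonvanishing homogeneous coordinate on each factor. Two observations will be used repeatedly. First, $\Hom(\cL_f,\cL_e)$ is globally generated for $e\le f$. Second, for $e,f\le\nu$ the value at $p$ of a map $\cL_f\to\cL_e$ depends only on $p_{<\nu}\coloneqq(p_1,\ldots,p_{\nu-1})$. Write $\Gamma$ for the affine space of all $\gamma$.

\begin{lem}\label{lem:gamma}
Suppose $K'_1\subset\cdots\subset K'_{r'}\subset\Omega^{[\nu]}$ satisfy $\dim K'_i=i$ and $K'_i\subset G_p^{n_i}$. Then $n_i<\nu$ for all $i$, and
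\[
\td(\gamma\mid p_{<\nu},K'_\bullet)\le\dim\Gamma-\sum_in_i .
\]
\end{lem}
\begin{proof}
We have $G_p^m\cap\Omega^{[\nu]}=\gamma(p)(F^m\cap\Omega^{[\nu]})$. This space is zero for $m\ge\nu$, and it has codimension $m$ in $\Omega^{[\nu]}$ for $m<\nu$. Taking the upper left $\nu\times\nu$ block at $p$ is an affine-linear surjection from $\Gamma$ onto the upper unitriangular group, defined over $k(p_{<\nu})$. That group is identified with an open subset of the flag variety of $\Omega^{[\nu]}$ by its action on $F^\bullet\cap\Omega^{[\nu]}$. Now apply Lemma~\ref{lem:flags} to a basis adapted to $K'_\bullet$.
\end{proof}

For a point of $Z$ we have $\td(p,\xi,K_\bullet)\le|J|+d+\binom r2$, since $K_\bullet$ is a flag in $\cS_\xi$. Also $\sum m_j=|\lambda|+\binom r2$. Lemma~\ref{lem:gamma} with $\nu=n$ therefore shows that
\[
\dim Z\le|J|+d-|\lambda|=\dim\mathcal X-\operatorname{rank}\cN .
\]
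So $Z$ is empty or a local complete intersection of this dimension, and $[Z]=\ctop(\cN)$.

Let $\mathcal P\to Z$ be the bundle of lines in $\cC\oplus\cO$, with homogeneous coordinates $(x_0:\cdots:x_b:x_\infty)$. Multiplication by $a_i$ maps $\cS$ into $\cH$, so
\[
\Xi\coloneqq\Big(\sum_{i=0}^b a_ix_i,\ \ \ell(x_0,\ldots,x_b)-x_\infty s\Big)
\]
is a section of $(\cH\oplus\cE)\otimes\cO_{\mathcal P}(1)$. The rank of this bundle is $d+r+|J|=\dim\mathcal P$. By the projective bundle formula \cite[\S3.1--3.2]{Ful98},
\begin{equation}\label{eq:topchern}
\int_{\mathcal P}\ctop\big((\cH\oplus\cE)\otimes\cO_{\mathcal P}(1)\big)=\int_Z\frac{c(\cH\oplus\cE)}{c(\cC)} .
\end{equation}
By Corollary~\ref{cor:coefficient}, this is the coefficient of $z^J$ in $(-1)^{|\lambda|-d}f^L_\lambda$. The solutions of \eqref{eq:system} are the zeros of $\Xi$ with $x_\infty\neq0$ and $S\in T\cdot L$.

\subsection{Finiteness}

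\begin{thm}\label{thm:finite}
The section $\Xi$ has finitely many zeros, and all of them have $x_\infty\ne0$ and $S\in T\cdot L$.
\end{thm}
\begin{proof}
Take a zero of $\Xi$, with underlying data $p$, $S$, $K_\bullet$ and $x=(x_0,\ldots,x_b)$. We normalize it as follows.
\begin{itemize}
\item If $x_\infty\neq0$, scale so that $x_\infty=1$, and put $\nu\coloneqq n$.
\item If $x_\infty=0$, then $x\ne0$. Scale $x$ so that it is not algebraic over the parameters, and let $\nu$ be the largest index at which some $x_i$ has a nonzero coordinate.
\end{itemize}
We bound the transcendence degree of the data in three steps.

\smallskip\noindent\emph{The vectors.}
Let $P$ be the set of $i\in[b]$ for which $x_i\notin\operatorname{span}(x_1,\ldots,x_{i-1})$. Note that $x_0$ plays no role in this definition. Below, sums over $i\notin P$ run over $[b]\setminus P$. For such $i$ put $\rho_i\coloneqq|P\cap[i-1]|$, and write $x_i=\sum_{j\in P,\,j<i}\beta_{ij}x_j$. Then
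\[
a_0x_0+\sum_{j\in P}a'_jx_j=0,\qquad\text{where }a'_j\coloneqq a_j+\sum_{i\notin P,\ i>j}\beta_{ij}a_i\in L^\perp .
\]
Apply Proposition~\ref{prop:orbit} with $q=|P|+1$. It gives a subspace $S'\subset S\cap\Omega^{[\nu]}$, of dimension $r'$ say, containing all the $x_i$. The remaining vectors are determined by the $\beta_{ij}$ and the $a_i$ with $i\notin P$. Hence
\begin{equation}\label{eq:vectors}
\td(S',x,a)\le(b+1)(n-r)+(|P|+1)r'+\sum_{i\notin P}\rho_i .
\end{equation}
This is strict if $\nu=n$, $S'=S$ and $S\notin T\cdot L$.

\smallskip\noindent\emph{The flag.}
Intersecting $K_\bullet$ with $S'$ gives a complete flag $K'_\bullet$ of $S'$. Let $j_1<\cdots<j_{r'}$ be the indices at which $\dim(K_j\cap S')$ jumps, so that $K'_l=K_{j_l}\cap S'$. Put
\[
\mu'_i\coloneqq\#\{l\mid j_l\le\mu_i\}.
\]
Then $x_1,\ldots,x_i\in K'_{\mu'_i}$, so $\rho_i\le\mu'_i$ for $i\notin P$. Applying Lemma~\ref{lem:flags} to the independent vectors $x_i$ with $i\in P$ gives
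\begin{equation}\label{eq:flag}
\td(K'_\bullet\mid S',x)\le\binom{r'}2-\sum_{i\in P}(r'-\mu'_i).
\end{equation}

\smallskip\noindent\emph{The Schubert conditions.}
We have $K'_l\subset G_p^{m_{j_l}}$. Since $\lambda_j=\#\{i\mid\mu_i\ge j\}$ and $r-j_l\ge r'-l$,
\[
\sum_lm_{j_l}=\sum_l\lambda_{j_l}+\sum_l(r-j_l)\ge\sum_{i=1}^b\mu'_i+\binom{r'}2 .
\]
Lemma~\ref{lem:gamma} shows that $m_{j_l}<\nu$ for every $l$, and that
\begin{equation}\label{eq:schubert}
\td(\gamma\mid p_{<\nu},K'_\bullet)\le\dim\Gamma-\sum_{i=1}^b\mu'_i-\binom{r'}2 .
\end{equation}

\smallskip
We now combine these bounds. Put $J_{<\nu}\coloneqq J_1+\cdots+J_{\nu-1}$, so that $\td(p_{<\nu})\le J_{<\nu}$. Suppose that the equation $\ell(x)=x_\infty s(p)$ imposes at least $\delta$ independent linear conditions on $(\ell,s)$, defined over $k(p_{<\nu},x)$. Add \eqref{eq:vectors}, \eqref{eq:flag} and \eqref{eq:schubert} to the bounds for $p_{<\nu}$ and $(\ell,s)$, and subtract the dimension of the parameter space. The result is
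\begin{equation}\label{eq:total}
\begin{aligned}
\td(p_{<\nu},S',K'_\bullet,x\mid a,\gamma,\ell,s)&\le J_{<\nu}+r'-\delta-\sum_{i\notin P}(\mu'_i-\rho_i)\\
&\le J_{<\nu}+r'-\delta .
\end{aligned}
\end{equation}

Suppose $x_\infty=0$. Each summand $\cL_e$ of $\cE$ with $e\le\nu$ gives a linear condition on the corresponding component of $\ell$, defined over $k(p_{<\nu},x)$. This condition is nontrivial, because some $x_i$ has nonzero $\nu$-th coordinate and $\Hom(\cL_\nu,\cL_e)$ is globally generated. The number of these summands is
\[
\#\{j\mid m_j<\nu\}+J_{<\nu}\ge r'+J_{<\nu}.
\]
By \eqref{eq:total}, $x$ is algebraic over the parameters. This contradicts our choice of scaling.

So $x_\infty=1$ and $\nu=n$. Since $\cE$ is globally generated, the equation $s(p)=\ell(x)$ imposes $\delta=r+|J|$ independent conditions. The right side of \eqref{eq:total} is then $r'-r$. Hence $r'=r$, so that $S'=S$ and $K'_\bullet=K_\bullet$. Moreover \eqref{eq:vectors} cannot be strict, so $S\in T\cdot L$, and $S$ determines the point $\xi\in\Pi$. Finally, \eqref{eq:total} says that our zero is algebraic over the parameters. As this holds for every zero, the zero scheme is finite.
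\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The scheme $\mathcal P$ is Cohen--Macaulay, and $\Xi$ is a section with finite zero scheme of a bundle of rank $\dim\mathcal P$. The length of the zero scheme therefore equals the top Chern number \eqref{eq:topchern}, by \cite[Proposition~14.1]{Ful98}. By Theorem~\ref{thm:finite}, this zero scheme is the solution scheme of \eqref{eq:system}. This proves the theorem at the generic point of the parameter space. By properness, the dimension bound on $Z$ and the conclusions of Theorem~\ref{thm:finite} hold on a dense open set of parameters, where the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B}, the power series $(-1)^{|\lambda|-d}f^L_\lambda$ has nonnegative coefficients. It remains to see that it is a polynomial. Set every $z_i$ equal to one variable $u$. The result is a Laurent polynomial in $1+u$ with nonnegative Taylor coefficients. It has no pole at $u=-1$, since otherwise these coefficients would eventually alternate in sign. So it is a polynomial. No cancellation occurred in the substitution, so only finitely many $z^J$ appear.
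\end{proof}

\begin{eg}
Let $L\in\Gr(2;4)$ be general, and take $\lambda=(1)$ and $J=0$. Identify $L$ with the linear forms on $\PP^1$, evaluated at four points. Then $L^\perp=wL$ for some $w\in T$. The solutions of $a_0y_0+a_1y_1=0$ in $L^2$ are the multiples of $(w^{-1}a_1,-w^{-1}a_0)$. So a vector $x_1$ with nonzero coordinates determines both $S$ and $x_0=-a_0^{-1}a_1x_1$. The system \eqref{eq:system} becomes two general affine-linear equations on $x_1\in G^2$, and it has one solution. This agrees with the nonequivariant expansion of a quadric section,
\[
[\cO_{X_L}]=2[\cO_{X^{(2,1)}}]-[\cO_{X^{(2)}}]-[\cO_{X^{(1,1)}}]+[\cO_{X^{(1)}}].
\]
\end{eg}

\section{Algebraic matroids}

We use the following published results.
\begin{enumerate}
\item (\cite{Spe09,FS12}) The class $y(M)$ equals $[\cO_{X_L}]$ when $L$ represents $M$. For any matroid subdivision of $P(M)$,
\begin{equation}\label{eq:valuative}
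y(M)=\sum_{M'}(-1)^{d(M)-d(M')}\,y(M'),
\end{equation}
where $M'$ runs over the matroids of the interior faces.
\item (\cite{Ing71}) A matroid that is algebraic in characteristic zero is representable over some field of characteristic zero.
\item (\cite{BDP18}) Let $M$ be algebraic over an algebraically closed field $k$ of positive characteristic. Then there is an integer-valued matroid valuation $\omega$ on the bases of $M$, the \emph{Lindstr\"om valuation}, with the following property. For every $\alpha\in\mathbb{Z}^n$, the bases $A$ maximizing $\langle\alpha,1_A\rangle-\omega(A)$ form a matroid representable over $k$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take a subdivision of $P(M)$ whose maximal cells are representable. The matroid $M'$ of any face is a direct sum of minors of the matroid of a maximal cell, so it is representable as well. By Theorem~\ref{thm:A}, $y(M')$ is Graham-positive in dimension $d(M')$. Hence every summand of \eqref{eq:valuative} is Graham-positive in dimension $d(M)$, and so is $y(M)$.

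Representable matroids are locally representable, and local representability is preserved by duality. It remains to treat a matroid $M$ that is algebraic in positive characteristic. The valuation $\omega$ induces a regular matroid subdivision of $P(M)$. Let $M'$ be the matroid of a maximal cell, selected by some $\alpha\in\mathbb{R}^n$. Then $M'$ has the same connected components as $M$. If two bases of $M'$ differ by exchanging $i$ and $j$, then $\alpha_i-\alpha_j\in\mathbb{Z}$, because $\omega$ takes integer values. So $\alpha$ is constant modulo $\mathbb{Z}$ on each component. Subtracting a constant on each component does not change the selected cell, so we may take $\alpha\in\mathbb{Z}^n$. By (3), $M'$ is representable.
\end{proof}

The intersection number in Corollary~\ref{cor:coefficient} is defined for every matroid, through the tautological classes of \cite{BEST23}. The representation is used to construct $Z$ and the section $\Xi$. For $|\lambda|=d$ and $J=0$, Larson and Stapledon \cite{LS26} replace $Z$ by the Hodge--Riemann relations. We do not know a similar replacement for $\Xi$.

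\begin{question}\label{q:all}
Is there a Hodge-theoretic counterpart of Theorem~\ref{thm:finite} that proves the sign rule for matroids that are not locally representable?
\end{question}

Hodges and Yin \cite{HY26} turned the enumerative definition of the type $A$ Schubert structure constants into a $\#\mathrm{P}$ rule, by sorting the solutions according to their valuations. Theorem~\ref{thm:B} supplies an enumerative definition for the coefficients of torus-orbit closures.

\begin{question}\label{q:rule}
Can the solutions of \eqref{eq:system} be labeled by combinatorial objects, so as to extend the expansions of \cite{ST26} from lattice path matroids to all torus-orbit closures in $\Gr(r;n)$?
\end{question}

\begin{thebibliography}{BEST23}

\bibitem[AGM11]{AGM11} D.~Anderson, S.~Griffeth, and E.~Miller, \emph{Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces}, J. Eur. Math. Soc. 13 (2011).

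\bibitem[ADH23]{ADH23} F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. 36 (2023).

\bibitem[BEST23]{BEST23} A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023).

\bibitem[BF22]{BF22} A.~Berget and A.~Fink, \emph{Equivariant $K$-theory classes of matrix orbit closures}, Int. Math. Res. Not. (2022), arXiv:1904.10047.

\bibitem[BF24]{BF24} A.~Berget and A.~Fink, \emph{The external activity complex of a pair of matroids}, arXiv:2412.11759.

\bibitem[BDP18]{BDP18} G.~Bollen, J.~Draisma, and R.~Pendavingh, \emph{Algebraic matroids and Frobenius flocks}, Adv. Math. 323 (2018).

\bibitem[Bri02]{Bri02} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra 258 (2002).

\bibitem[DW92]{DW92} A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. 93 (1992).

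\bibitem[EFL25]{EFL25} C.~Eur, A.~Fink, and M.~Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem[FS12]{FS12} A.~Fink and D.~Speyer, \emph{$K$-classes for matroids and equivariant localization}, Duke Math. J. 161 (2012).

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gra01]{Gra01} W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. 109 (2001).

\bibitem[GK08]{GK08} W.~Graham and S.~Kumar, \emph{On positivity in $T$-equivariant $K$-theory of flag varieties}, Int. Math. Res. Not. (2008).

\bibitem[HY26]{HY26} R.~Hodges and H.~Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem[Ing71]{Ing71} A.~W.~Ingleton, \emph{Representation of matroids}, in Combinatorial Mathematics and its Applications, Academic Press, 1971.

\bibitem[KL74]{KL74} G.~Kempf and D.~Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. 132 (1974).

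\bibitem[LS26]{LS26} M.~Larson and A.~Stapledon, \emph{Positivity properties of Schur classes}, arXiv:2609.13025.

\bibitem[Len00]{Len00} C.~Lenart, \emph{Combinatorial aspects of the $K$-theory of Grassmannians}, Ann. Comb. 4 (2000).

\bibitem[Li26]{Li26} E.~Li, \emph{Schubert positivity for filtered bundles}, arXiv:2611.31862.

\bibitem[Spe09]{Spe09} D.~Speyer, \emph{A matroid invariant via the $K$-theory of the Grassmannian}, Adv. Math. 221 (2009).

\bibitem[ST26]{ST26} H.~Spink and V.~Tewari, \emph{Long range divided differences, clusters, and Graham-positivity}, arXiv:2609.10735.

\bibitem[Wan26]{Wan26} Y.~Wang, \emph{Positivity of the $g$-polynomial}, arXiv:2612.50611.

\bibitem[Whi77]{Whi77} N.~White, \emph{The basis monomial ring of a matroid}, Adv. Math. 24 (1977).

\end{thebibliography}
\end{document}
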